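\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}

\title{Solution of the general Somos-6 recurrence for all non-zero initial data via a $2\times2$ Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fedorov and Hone expressed generic Somos-6 sequences in terms of a genus two sigma-function. We solve the initial value problem for all non-zero coefficients and initial data. Each sequence is given by the sigma-function of an explicit, possibly singular, genus two curve, or is a product of at most two Somos-4 sequences, or is obtained by interlacing two linear recurrence sequences. The proof rests on an equivalence between Somos-6 and the recurrence $V_{n+1}V_nV_{n-1}=V_{n+1}+V_{n-1}+K$ for traceless $2\times2$ matrices, which yields a $2\times2$ Lax pair whose spectral curve is the required genus two curve.
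\end{abstract}

\section{Introduction}

Somos sequences are defined by bilinear recurrences, and they lie at a meeting point of number theory, algebraic combinatorics and discrete integrable systems. Our subject is the general Somos-6 recurrence
\begin{equation}\label{S6}
\tau_{n+3}\tau_{n-3}=\alpha\tau_{n+2}\tau_{n-2}+\beta\tau_{n+1}\tau_{n-1}+\gamma\tau_n^2,\qquad \alpha\beta\gamma\ne0 .
\end{equation}
Fomin and Zelevinsky \cite{FZ} proved that each $\tau_n$ is a Laurent polynomial in $\tau_0,\dots,\tau_5$ and a polynomial in the coefficients. Hence any non-zero initial data define a sequence $(\tau_n)_{n\in\Z}$, even if some of its terms vanish, and each term depends continuously on the data. We understand solutions in this sense. The same convention applies to the Somos-4 recurrence
\begin{equation}\label{S4}
\tau_{n+2}\tau_{n-2}=a\tau_{n+1}\tau_{n-1}+b\tau_n^2,
\end{equation}
whose generic solution is given by the Weierstrass sigma-function \cite{H05}.

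That \eqref{S6} should require theta functions of two variables was suggested by Elkies and by Somos. Van der Poorten \cite{vdP} obtained recurrences with $\beta=0$ from continued fractions on genus 2 curves, and Hone \cite{H10} constructed solutions of \eqref{S6} from the Kleinian sigma-function. The strongest converse that we know of is the following.

\begin{theorem}[\cite{FH}]\label{old}
For generic coefficients and initial data there is a genus 2 curve, with sigma-function $\sigma$, such that
\begin{equation}\label{sig}
\tau_n=\kappa_0\,\kappa_1^{\,n}\,\kappa_2^{\,n^2}\,\sigma(\bw_0+n\bw)
\end{equation}
for some $\kappa_0,\kappa_1,\kappa_2\in\C^*$ and $\bw_0,\bw\in\C^2$.
\end{theorem}

In \cite{FH} the curve is extracted, using computer algebra, from the Prym variety of the genus 4 spectral curve of a $3\times3$ Lax pair. Singular curves and split Prym varieties are among the cases left out. That paper also asks for a $2\times2$ Lax pair, and for a study of the solutions given by elliptic functions. Later work has gone in other directions: Ustinov deduced a finite-rank property of Somos-6 sequences, which Beluhov \cite{Bel} reproved by elementary means and extended to Somos-7, while Lax pairs for recurrences with only two terms on the right are given in \cite{HKW}.

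Here we remove the genericity assumption from Theorem \ref{old}, write the curve in closed form, and obtain a $2\times2$ Lax pair.

\paragraph{The first integrals and the curve.} Set
\begin{equation}\label{par}
c=-\frac{\gamma}{\beta},\qquad d=\frac{\gamma^2}{\alpha^2\beta}-1,\qquad R=-\frac{c^5}{\alpha},
\end{equation}
\begin{equation}\label{vuf}
v_n=\frac{c\,\tau_n^2}{\tau_{n-1}\tau_{n+1}},\qquad
u_n=-\frac{c^2}{\alpha}\frac{\tau_{n-2}\tau_{n+2}}{\tau_{n-1}\tau_{n+1}},\qquad
\varphi_n=\frac{c}{\alpha}\frac{\tau_{n-2}\tau_{n+3}}{\tau_{n-1}\tau_{n+2}},
\end{equation}
and form the symmetric matrix
\begin{equation}\label{G}
G=\begin{pmatrix}2v_1&p_1&q\\ p_1&2v_2&p_2\\ q&p_2&2v_3\end{pmatrix},\qquad
\begin{aligned}p_j&=1+v_jv_{j+1}-\varphi_j,\\ q&=v_1v_2v_3-d-v_1\varphi_2-v_3\varphi_1 .\end{aligned}
\end{equation}
Only $\tau_0,\dots,\tau_5$ occur in denominators in $G$. We shall see that
\begin{equation}\label{HI}
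H=-\tfrac12\det G,\qquad I=2v_1v_2v_3-v_1p_2-v_3p_1+p_1p_2-v_2q
\end{equation}
are first integrals. With
\[
N=s^2-Is-R=(s-s_1)(s-s_2),\qquad D=dN+Hs,
\]
the curve is
\begin{equation}\label{X}
X:\qquad z^2=f(s):=H(sN+D)^2-4N^2D .
\end{equation}
We regard $f$ as a binary sextic, so that it may vanish at $s=\infty$. If it has a simple zero, then sending that zero to infinity gives a model
\begin{equation}\label{quintic}
y^2=g(\xi)=4\xi^5+\lambda_4\xi^4+\dots+\lambda_0 .
\end{equation}
The sigma-function of \eqref{quintic} is defined for all $\lambda_j$, including those for which the curve is singular (see section 4). Our main result is as follows.

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma,\tau_0,\dots,\tau_5$ be any non-zero complex numbers.
\begin{itemize}
\item[(i)] Suppose that $H\ne0$. Then $f$ has a simple zero. Either \eqref{sig} holds for all $n\in\Z$, where $\sigma$ is the sigma-function of $X$ and $\bw$ is the Abel image of the pair of points $(s_j,H^{3/2}s_j)$, $j=1,2$; or else $X$ is singular and $(\tau_n)$ is a Somos-4 sequence.
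\item[(ii)] Suppose that $H=0$ and $\gamma^2\ne\alpha^2\beta$. Then $\tau_n=c^{\,n(n-1)/2}\,\tau^{(1)}_n\tau^{(2)}_n$, where the two factors are Somos-4 sequences with
\begin{equation}\label{factors}
s_j\,\tau^{(j)}_{n+2}\tau^{(j)}_{n-2}=\sqrt{-d}\;\tau^{(j)}_{n+1}\tau^{(j)}_{n-1}+\bigl(\tau^{(j)}_n\bigr)^2 .
\end{equation}
\item[(iii)] Suppose that $H=0$ and $\gamma^2=\alpha^2\beta$. Then $\tau_n=\kappa_1^{\,n}\kappa_2^{\,n^2}\ell_n$, where
\[
\ell_{n+2}+\ell_{n-2}=\rho_n\ell_n,\qquad \rho_{n+2}=\rho_n,\qquad N=(s-\rho_0^2)(s-\rho_1^2).
\]
\end{itemize}
\end{theorem}

In particular, \eqref{sig} holds whenever $f$ has six distinct zeros, since this forces $H\ne0$. The proof supplies $\bw_0$ and the constants explicitly. The products in (ii) have a precedent in \cite{HHKQ}, where certain products of two Somos-5 sequences are shown to satisfy Somos-7.

For fixed coefficients, $H$ and $I$ are functions of $(v_1,\dots,v_4)\in(\C^*)^4$. Their generic level sets were identified in \cite{FH} with open subsets of Jacobians, and this too can be made exact.

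\begin{cor}\label{level}
Every non-empty level set of $(H,I)$ in $(\C^*)^4$ for which $f$ has six distinct zeros is biholomorphic to the complement in $\Jac(X)$ of the translates of the theta divisor by $-n\bw$, $0\le n\le5$.
\end{cor}

\paragraph{Outline of the paper.} Section 2 converts \eqref{S6} into a matrix recurrence, and section 3 derives the Lax pair. Section 4 proves \eqref{sig} for generic data, independently of Theorem \ref{old}. All remaining data are dealt with in section 5, which ends with examples. After some conclusions, an appendix contains the proof that $f$ has a simple zero.

\section{The matrix recurrence and its first integrals}

All matrices in this section are $2\times2$, and scalars stand for multiples of the identity. We write $\bar W=\tr W-W$, so that
\[
W\bar W=\det W,\qquad \overline{WW'}=\bar W'\bar W,\qquad \det(W+W')=\det W+\det W'+\tr(W\bar W').
\]
If $A,B,C$ are traceless, then $\bar A=-A$, the square $A^2=-\det A$ is scalar, $AB+BA=\tr(AB)$, and $\tr(ABC)$ is alternating. These rules are used without comment.

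Consider the recurrence
\begin{equation}\label{M}
V_{n+1}V_nV_{n-1}=V_{n+1}+V_{n-1}+K,\qquad \tr V_n=0,
\end{equation}
with a constant matrix $K$. Put $U_n=V_n+K$, $F_n=V_{n+1}V_n-1$ and
\begin{equation}\label{dets}
v_n=V_n^2,\qquad u_n=\det U_n,\qquad \varphi_n=\det F_n,\qquad d=\det K,\qquad t=\tr K .
\end{equation}
Proposition \ref{equiv} will justify this reuse of letters. The recurrence has the two equivalent forms
\begin{equation}\label{M2}
V_{n+1}F_{n-1}=U_{n-1},\qquad F_nV_{n-1}=U_{n+1}.
\end{equation}
When $n$ is understood we abbreviate $V_{n-1},V_n,V_{n+1},U_n$ to $A,B,C,U$.

\begin{lemma}\label{basic}
Let $A,B,C$ be traceless and $K=CBA-A-C$. Then
\begin{gather}
t=\tr(CBA)=\tr(KAB)=\tr(KBC),\qquad \tr(KAC)=0, \label{traces}\\
u_{n-1}=-v_{n+1}\varphi_{n-1},\qquad u_{n+1}=-v_{n-1}\varphi_n,\qquad
\varphi_{n-1}\varphi_n+u_n=(1+d)(1-v_n). \label{three}
\end{gather}
Moreover, $V_{n+2}=U_nF_n^{-1}$ and $V_{n-2}=F_{n-1}^{-1}U_n$ are traceless whenever they are defined.
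\end{lemma}

\begin{proof}
For \eqref{traces}, substitute for $K$ and note that a product which reduces cyclically to a multiple of $A$, $B$ or $C$ has trace zero. For instance,
\[
\tr(KAB)=\tr(CBAAB)-\tr(AAB)-\tr(CAB)=\tr(CBA).
\]
The first two relations in \eqref{three} are the determinants of \eqref{M2}. Next, $F_n\bar F_{n-1}=(CB-1)(AB-1)=1+KB$. Hence $\varphi_{n-1}\varphi_n=1+\tr(KB)-dv_n$, and adding $u_n=d-v_n-\tr(KB)$ gives the third. Finally, \eqref{traces} shows that $U\bar F_n=(B+K)(BC-1)$ and $\bar F_{n-1}U=(AB-1)(B+K)$ have trace zero.
\end{proof}

Call a triple $(V_1,V_2,V_3)$ of traceless matrices \emph{admissible} if
\[
v_1v_2v_3u_2\varphi_2(1+d)\ne0 .
\]
In that case $V_4$ is defined and $v_4=-u_2/\varphi_2\ne0$. Fix $c,\tau_0,\tau_1\in\C^*$. To an admissible triple we attach an initial value problem for \eqref{S6}: put $R=v_1v_2v_3u_2$, solve \eqref{par} for the coefficients,
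\[
\alpha=-c^5/R,\qquad \beta=(1+d)\alpha^2/c^2,\qquad\gamma=-c\beta,
\]
and define $\tau_2,\dots,\tau_5$ by the first formula in \eqref{vuf} with $n=1,\dots,4$.

\begin{proposition}\label{equiv}
(a) The definitions \eqref{vuf} and \eqref{dets} agree for $v_1,\dots,v_4$, for $u_1,u_2,u_3$ and for $\varphi_1,\varphi_2$.

(b) The sequence $(\tau_n)$ has no zero term if and only if the triple extends to a solution of \eqref{M} on $\Z$ with every $F_n$ invertible. The two definitions then agree for all $n$.

(c) Every initial value problem with non-zero data and the given $c,\tau_0,\tau_1$ arises in this way. The triples producing it are those whose Gram matrix $(\tr V_iV_j)$ is $G$.
\end{proposition}

\begin{proof}
The quantities \eqref{vuf} also satisfy \eqref{three}: the first two relations hold by cancellation, and the third is \eqref{S6} multiplied by $c^2/(\alpha^2\tau_{n-1}\tau_{n+1})$. The two definitions agree for $v_1,\dots,v_4$ by construction, and so also for $u_2=R/(v_1v_2v_3)$ and $\varphi_2=-u_2/v_4$. Then \eqref{three} with $n=2$ gives (a).

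Suppose that they agree for $v_{n-1},v_n,v_{n+1},u_n,\varphi_n$, with $\tau_{n-2},\dots,\tau_{n+3}$ non-zero. Then $\varphi_n\ne0$, so $V_{n+2}$ exists, and \eqref{three} determines $v_{n+2},u_{n+1},\varphi_{n+1}$ in turn. Thus these agree too, and $\varphi_{n+1}\ne0$ precisely when $\tau_{n+4}\ne0$. The backward step is similar, and (b) follows.

For any triple, with $p_j=\tr(V_jV_{j+1})$ and $q=\tr(V_1V_3)$, expanding the determinants gives
\[
\varphi_j=1-p_j+v_jv_{j+1},\qquad d=-v_1v_2v_3-v_1-v_3-q+v_1p_2+v_3p_1 .
\]
These equations are equivalent to those in \eqref{G}. The trace form is non-degenerate on the three-dimensional space of traceless matrices, so every symmetric $3\times3$ complex matrix is the Gram matrix of a triple. A triple with Gram matrix $G$ has the prescribed $v_1,v_2,v_3,\varphi_1,\varphi_2,d$, and so by \eqref{three} it has the prescribed $u_2$ and $v_4$. This proves (c).
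\end{proof}

We call the triples in (b) \emph{regular}. Each $\tau_n$ is a rational function without poles on the set of admissible triples. Therefore \emph{regular triples are dense in any irreducible family of admissible triples that contains one of them}. Positive data give regular triples, so this applies to the set of all admissible triples.

\begin{lemma}\label{Y}
For a regular triple, let $Y_n=V_{n+1}U_nV_{n-1}V_n$. Then
\begin{gather}
Y_{n+1}=UABC,\quad Y_n=CUAB,\quad Y_{n-1}=BCUA,\quad Y_{n-2}=ABCU, \label{cyc}\\
\det(s-Y_n)=N,\qquad t^2=H,\qquad Y_n-\bar Y_{n-1}=tV_n . \label{Yrel}
\end{gather}
In particular, $H$ and $I$ are first integrals of \eqref{S6}.
\end{lemma}

\begin{proof}
By \eqref{M2}, both $U_nV_{n-1}$ and $V_{n+2}U_{n+1}$ equal $V_{n+2}F_nV_{n-1}$. This identity and its shifts give \eqref{cyc}, so the characteristic polynomial of $Y_n$ is independent of $n$. At $n=2$ we have $\det Y_n=-R$. Inserting $U=CBA-A-C+B$ and $BCB=p_2B-v_2C$ into $\tr(ABCU)$ gives the expression for $I$ in \eqref{HI}. The identity $\tr(CBA)^2=-\frac12\det G$ holds because each side is a multiple of the squared determinant of the three vectors, and the constant can be checked on the Pauli matrices. Lastly, by \eqref{traces},
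\[
Y_n-\bar Y_{n-1}=(CUA+\overline{CUA})B=\tr(CUA)\,B=tB. \qedhere
\]
\end{proof}

\section{The Lax pair and its spectral curve}

The Lax matrix will be a product of three factors that are linear in $s$. Generating a map by refactorizing such a product is the method of Moser and Veselov \cite{MV}; see \cite{KV} for the resulting translations on hyperelliptic Jacobians.

\begin{theorem}\label{lax}
For a regular triple, define
\[
M_n=s-Y_n,\qquad P_n=\bar KM_{n+1}+tV_nV_{n+1},\qquad L_n=M_{n-1}P_nM_n .
\]
Then
\begin{equation}\label{Lax}
L_{n+1}M_n=M_nL_n,\qquad \det L_n=N^2D,\qquad \tr L_n=Q:=t(sN+D).
\end{equation}
Thus $\Lambda_n=2L_n-Q$ is traceless with $\Lambda_n^2=f$, and the spectral curve is $X$. In addition,
\begin{equation}\label{tr2}
\tr P_n=t(s+u_n+v_n),\qquad \tr(M_nM_{n-1})=2N+Hv_n .
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{Y} gives
\begin{gather}
M_{n-1}=\bar M_n-tV_n,\qquad M_n=\bar M_{n-1}-tV_n,\qquad V_nM_n=M_{n-1}V_n, \label{Mrel}\\
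\bar UY_{n+1}=u_nABC=Y_{n-2}\bar U. \label{UY}
\end{gather}
Since $\bar K=\bar U+B$ and $\bar M_{n-1}B=B\bar M_n$, it follows that
\[
M_{n-2}\bar K-\bar KM_{n+1}=(\bar M_{n-1}-tA)B-B(\bar M_n-tC)=t(BC-AB).
\]
So we have a second expression
\begin{equation}\label{P2}
P_n=M_{n-2}\bar K+tV_{n-1}V_n .
\end{equation}
Using it for $P_{n+1}$, together with $BCM_{n+1}=M_{n-1}BC$, we obtain
\[
P_{n+1}M_{n+1}=M_{n-1}\bar KM_{n+1}+tBCM_{n+1}=M_{n-1}P_n,
\]
which implies the Lax equation.

By \eqref{traces}, $\tr(\bar KCB)=\tr(BCK)=t$ and
\[
\tr(\bar KY_{n+1}CB)=v_nv_{n+1}\tr(\bar KUA)=v_nv_{n+1}\tr(\bar KBA)=tv_nv_{n+1}.
\]
Hence $\det P_n=dN+Hv_nv_{n+1}+t\tr(\bar KM_{n+1}CB)=dN+Hs=D$, as required for $\det L_n$.

For the traces we may assume $t\ne0$, by continuity. From \eqref{Mrel},
\begin{equation}\label{MM}
M_nM_{n-1}=N-tM_nB=N-t\bar M_{n+1}B+HCB .
\end{equation}
As $\bar P_n=\bar M_{n+1}K+tCB$, this gives the factorization
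\begin{equation}\label{fac}
M_nM_{n-1}-t\bar P_n=\bar M_{n+1}(M_{n+1}-tU).
\end{equation}
By \eqref{UY} we have $\tr(\bar UM_{n+1})=t(s+u_n)$, so $\det(M_{n+1}-tU)=N-Hs$. The determinant of \eqref{fac} therefore reads $N^2-t\tr L_n+HD=N(N-Hs)$, which gives $\tr L_n=Q$. Finally $\tr(Y_nB)=v_n\tr(CUA)=tv_n$. With \eqref{MM} this proves the second formula in \eqref{tr2}, and the trace of \eqref{fac} then proves the first.
\end{proof}

By \eqref{cyc} and \eqref{P2}, the matrices $M_0,\dots,M_3$, $P_1,P_2,P_3$ and $L_1,L_2,L_3$ are polynomials in $V_1,V_2,V_3$ and $s$. By density, the identities among them hold for every admissible triple.

The sequence is recovered from the Lax matrix by the next formula.

\begin{lemma}\label{recover}
For a regular triple with $H\neq0$,
\[
\tr\bigl(L_n(s_1)\bar L_n(s_2)\bigr)=-(s_1-s_2)^2H^2R/v_n .
\]
\end{lemma}

\begin{proof}
Let $m=M_n(s_1)$ and $m'=M_{n-1}(s_1)=BmB/v_n$. These matrices are singular with trace $s_1-s_2$, and $\bar M_n(s_2)=-m$, $\bar M_{n-1}(s_2)=-m'$. Using $mWm=\tr(mW)m$, the left-hand side becomes
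\[
(s_1-s_2)^2\tr\bigl(m'P_n(s_1)m\bar P_n(s_2)\bigr)
=\frac{(s_1-s_2)^2}{v_n}\tr\bigl(mBP_n(s_1)\bigr)\tr\bigl(m\bar P_n(s_2)B\bigr).
\]
By \eqref{MM}, $Q(s_j)=-t\tr(M_nBP_n)(s_j)$. Taking the adjugate inside the trace for $j=2$, we see that the last two traces are $-Q(s_1)/t=-Hs_1$ and $-Q(s_2)/t=-Hs_2$. Since $s_1s_2=-R$, the result follows.
\end{proof}

If $H\ne0$, then $Q(s_j)=t^3s_j\ne0$, so $f$ and $N$ have no common zero. We need one more property of the spectral curve, which is proved in the appendix.

\begin{lemma}\label{simple}
If $H\ne0$, then $f$ has a simple zero on $\PP^1$.
\end{lemma}

\section{Translation on the Jacobian}

\paragraph{The sigma-function.} We first recall some classical facts \cite{Baker,BEL} about a non-singular curve \eqref{quintic}. The Abel map is based at $\infty$ and uses the differentials $d\xi/y$, $\xi\,d\xi/y$. The odd entire function $\sigma(\bx)=x_1+\cdots$ vanishes exactly on the image of the curve, which is the theta divisor. Put $\wp_{jk}=-\partial_j\partial_k\log\sigma$. If $\bx$ is the Abel image of two finite points $(\xi_1,y_1),(\xi_2,y_2)$ with $\xi_1\ne\xi_2$, then
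\begin{equation}\label{klein}
\wp_{22}(\bx)=\xi_1+\xi_2,\quad \wp_{12}(\bx)=-\xi_1\xi_2,\quad
y_1y_2=\Phi(\xi_1,\xi_2)-2(\xi_1-\xi_2)^2\wp_{11}(\bx),
\end{equation}
where $\Phi(\xi,\eta)=\frac12\sum_{k=0}^2(\xi\eta)^k\bigl(2\lambda_{2k}+\lambda_{2k+1}(\xi+\eta)\bigr)$ and $\lambda_5=4$. Baker's addition formula is
\begin{equation}\label{baker}
\frac{\sigma(\bx+\bw)\sigma(\bx-\bw)}{\sigma(\bx)^2\sigma(\bw)^2}
=\wp_{22}(\bx)\wp_{12}(\bw)-\wp_{12}(\bx)\wp_{22}(\bw)+\wp_{11}(\bw)-\wp_{11}(\bx).
\end{equation}

The Taylor coefficients of $\sigma$ are polynomials in $\lambda=(\lambda_0,\dots,\lambda_4)$ \cite{Nak}. Off the discriminant, $\sigma$ is jointly holomorphic in $\bx$ and $\lambda$. The maximum principle, applied on small circles around the discriminant, then shows that it extends to an entire function of $(\bx,\lambda)$. This extension is the sigma-function of a singular curve; closed formulae for it are given in \cite{BL}. On a singular curve, Abel integrals are taken along paths avoiding the singular points.

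\begin{lemma}\label{nonzero}
For any $\lambda$, let $\mathcal E$ be an effective divisor of degree 2 or 3 on \eqref{quintic}, consisting of finite points with $y\ne0$ and containing no pair $(\xi,y),(\xi,-y)$. Then $\sigma$ is non-zero at the Abel image of $\mathcal E$.
\end{lemma}

\begin{proof}
Let the curve be non-singular. If $\sigma$ vanished, $\mathcal E$ would be linearly equivalent to $p+\infty$ or $p+2\infty$ for some point $p$. Every effective divisor in these classes contains $\infty$ or a fibre of $\xi$, so this is impossible.

In general, no non-zero differential $(r_0+r_1\xi)d\xi/y$ vanishes on $\mathcal E$, so the Abel map on the symmetric power is a submersion at $\mathcal E$. Hence there is a ball around the image of $\mathcal E$ which, for every $\lambda'$ close to $\lambda$, is covered by images of divisors satisfying the same hypotheses. Thus $\sigma(\cdot\,;\lambda')$ has no zero in this ball when $\lambda'$ is off the discriminant. Since $\sigma(\cdot\,;\lambda)$ is not identically zero, Hurwitz's theorem completes the proof.
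\end{proof}

\paragraph{The eigenvector divisor.} Let $H\ne0$, and let $e$ be a simple zero of $f$. Choose polynomials $m_0,m_1$ of degree at most one, with Wronskian $\Delta\neq0$, such that
\[
s=m_1(\xi)/m_0(\xi),\qquad y=m_0(\xi)^3z
\]
sends $e$ to $\xi=\infty$ and takes $X$ to the form \eqref{quintic}. Because $e$ is simple, this choice can be made holomorphically for nearby triples. Write $\hat\Lambda_n(\xi)=m_0^3\Lambda_n$, so that $\hat\Lambda_n^2=g$. Let $(\xi_j,y_j)$ be the images of the points $(s_j,t^3s_j)$, let $\bw$ be the Abel image of their sum, and put
\begin{equation}\label{eps}
\epsilon=\Delta^2m_0(\xi_1)m_0(\xi_2)H^2R\ne0 .
\end{equation}
For the choice $s=e+1/\xi$ this is $\epsilon=4H^2R/(f'(e)N(e))$.

When $X$ is non-singular, the eigenvector of $\hat\Lambda_n(\xi)$ with eigenvalue $y$ defines a map $X\to\PP^1$. We denote by $\mathcal E_n$ any fibre of this map, and by $\bw_n\in\Jac(X)$ its Abel image.

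Call a triple \emph{generic} if it is regular, $f$ has six distinct zeros and $s_1\ne s_2$. The original Somos-6 sequence has these properties (see section 5), so generic triples are dense.

\begin{proposition}\label{generic}
For a generic triple, $\bw_{n+1}=\bw_n+\bw$. Choosing any lifts of $\bw_2$ and $\bw$ to $\C^2$, and putting $\bw_n=\bw_2+(n-2)\bw$, we have
\begin{equation}\label{ratio}
\frac{\sigma(\bw_{n+1})\sigma(\bw_{n-1})}{\sigma(\bw_n)^2\sigma(\bw)^2}=\frac{\epsilon}{v_n},
\end{equation}
\begin{equation}\label{sol}
\tau_n=\tau_2\left(\frac{\tau_3\,\sigma(\bw_2)}{\tau_2\,\sigma(\bw_3)}\right)^{n-2}
\left(\frac{c}{\epsilon\,\sigma(\bw)^2}\right)^{(n-2)(n-3)/2}\frac{\sigma(\bw_n)}{\sigma(\bw_2)} .
\end{equation}
\end{proposition}

\begin{proof}
As $g$ has degree 5, the coefficient of $\xi^3$ in $\hat\Lambda_n$ is a non-zero nilpotent matrix. A constant conjugation therefore puts $\hat\Lambda_n$ in Mumford's form \cite{Mum}
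\[
\begin{pmatrix}\mathsf v&2\mathsf u\\2\mathsf w&-\mathsf v\end{pmatrix},
\]
with $\mathsf u,\mathsf w$ monic of degrees 2 and 3, and $\deg\mathsf v\le1$. The fibre over $(0:1)$ consists of $\infty$ and the two points $\mathsf u=0$, $y=-\mathsf v$. So $\deg\mathcal E_n=3$, the point $\bw_n$ is off the theta divisor, and $\mathsf u=\xi^2-\wp_{22}\xi-\wp_{12}$, with $\wp_{jk}=\wp_{jk}(\bw_n)$.

The line bundle of eigenvectors is $\mathcal O(-\mathcal E_n)$. By \eqref{Lax}, $M_n$ induces a non-zero homomorphism $\mathcal O(-\mathcal E_n)\to\mathcal O(-\mathcal E_{n+1}+2\infty)$, which has two zeros. The kernel of $M_n(s_j)$ is killed by $L_n(s_j)$, so it is the eigenline at the point $(s_j,-Q(s_j))$. These two points are the zeros, and their sum has Abel image $-\bw$. Hence $\bw_{n+1}=\bw_n+\bw$.

The polynomial $\frac12\tr(\hat\Lambda_n(\xi)\hat\Lambda_n(\eta))-\Phi(\xi,\eta)$ is symmetric, has degree at most 3 in each variable, and vanishes for $\xi=\eta$. It is therefore $(\xi-\eta)^2$ times a symmetric polynomial of degree at most one in each variable. Its coefficient of $\xi^3$ is $2\mathsf u(\eta)-2\eta^2$, and we obtain
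\begin{equation}\label{polar}
\tfrac12\tr\bigl(\hat\Lambda_n(\xi)\hat\Lambda_n(\eta)\bigr)=\Phi(\xi,\eta)-2(\xi-\eta)^2\bigl(\wp_{22}\xi\eta+\wp_{12}(\xi+\eta)+\wp_{11}\bigr).
\end{equation}
Here the constant $\wp_{11}$ is identified by taking $\xi,\eta$ to be the roots of $\mathsf u$ and using \eqref{klein}; the case of equal roots follows by continuity on the Jacobian.

Now put $(\xi,\eta)=(\xi_1,\xi_2)$ in \eqref{polar}, and apply \eqref{klein} at $\bw$, followed by \eqref{baker}. The outcome is that
\[
y_1y_2-\tfrac12\tr\bigl(\hat\Lambda_n(\xi_1)\hat\Lambda_n(\xi_2)\bigr)
\]
equals $-2(\xi_1-\xi_2)^2$ times the left-hand side of \eqref{ratio}. On the other hand, this expression is $2m_0(\xi_1)^3m_0(\xi_2)^3\tr(L_n(s_1)\bar L_n(s_2))$. Lemma \ref{recover}, with
\[
(s_1-s_2)^2=\frac{\Delta^2(\xi_1-\xi_2)^2}{m_0(\xi_1)^2m_0(\xi_2)^2},
\]
gives \eqref{ratio}. Finally, the two sides of \eqref{sol} agree for $n=2,3$, and by \eqref{ratio} they have the same ratios $\tau_{n+1}\tau_{n-1}/\tau_n^2=c/v_n$.
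\end{proof}

\section{Solution of the initial value problem}

We now prove Theorem \ref{main}. By Proposition \ref{equiv}, the data come from an admissible triple. Part (i) splits into two cases, according to whether the matrix of cubic forms $\Lambda_2$ vanishes at some point of $\PP^1$. Such a point is a multiple zero of $f$, so it can exist only if $X$ is singular.

\paragraph{The case $H\ne0$, with $\Lambda_2$ nowhere zero.} At each zero of $f$, the matrix $\Lambda_2$ is non-zero and nilpotent, so it has a single eigenline. Choose $\psi\in\C^2$ outside these finitely many lines. The equation $\hat\Lambda_2(\xi)\psi=y\psi$ defines a divisor $\mathcal E_2$ of degree 3, whose $\xi$-coordinates are the roots of the cubic $\det(\psi,\hat\Lambda_2(\xi)\psi)$. Its points are finite and have $y\ne0$, and $\xi$ determines $y$ on it. So $\mathcal E_2$ satisfies the hypotheses of Lemma \ref{nonzero}, as does the divisor defining $\bw$. Writing $\bw_2$ for the Abel image of $\mathcal E_2$, we get
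\[
\sigma(\bw_2)\ne0,\qquad\sigma(\bw)\ne0 .
\]

Approximate the triple by generic ones, keeping $\psi$ fixed. The curve, the two divisors and the paths of integration all vary continuously, and hence so do $\lambda$, $\epsilon$, $\bw_2$ and $\bw$. Since $\sigma$ is entire in $(\bx,\lambda)$, equation \eqref{ratio} with $n=2$ holds in the limit, and it shows that $\sigma(\bw_3)\ne0$. We may therefore pass to the limit in \eqref{sol}, for each $n\in\Z$. This proves \eqref{sig}, with
\begin{equation}\label{kappa}
\bw_0=\bw_2-2\bw,\qquad \kappa_2^2=\frac{c}{\epsilon\,\sigma(\bw)^2}.
\end{equation}
The sign of $t^3=H^{3/2}$ is immaterial, because $\sigma$ is odd.

\paragraph{The case $H\ne0$, with $\Lambda_2(s_0)=0$.} We claim that for some constant $r$,
\begin{equation}\label{linear}
u_n=1+d-r^2+rv_n,\qquad n=1,2,3 .
\end{equation}
If $s_0=\infty$, then the leading coefficient $\bar K$ of $L_2$ is scalar. So $u_n=d-v_n$, and we can take $r=-1$.

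Otherwise, evaluate everything at $s_0$, where $f=0$ and hence $N\ne0$. By \eqref{Lax}, $L_1,L_2,L_3$ all equal the scalar $Q/2$. With $\theta=tQ/(2N^2)$, this gives $t\bar P_n=\theta M_nM_{n-1}$, and taking traces with \eqref{tr2} we find
\[
H(s_0+u_n+v_n)=\theta(2N+Hv_n).
\]
The equation $f=0$ says that $\theta^2N^2=HD$. Since $2\theta N^2=H(s_0N+D)$, it follows that $Hs_0=(2\theta-\theta^2)N$. Therefore
\[
u_n-(\theta-1)v_n=\frac{\theta^2N}{H}=\frac DN=d+2\theta-\theta^2,
\]
which is \eqref{linear} with $r=\theta-1$.

By \eqref{vuf}, the relation \eqref{linear} is \eqref{S4} for $n=1,2,3$, with
\[
a=-\frac{\alpha(1+d-r^2)}{c^2},\qquad b=-\frac{\alpha r}{c},\qquad\text{so that}\quad b^2-\alpha a=\beta .
\]
Let $(\tau'_n)$ be the solution of \eqref{S4} with initial data $\tau_0,\dots,\tau_3$. It agrees with $(\tau_n)$ for $-1\le n\le5$. It is known \cite{PS} that every Somos-4 sequence satisfies
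\[
\tau'_{n+3}\tau'_{n-3}=b^2\tau'_{n+1}\tau'_{n-1}+b_*(\tau'_n)^2,
\]
where $b_*$ is independent of $n$ and is a Laurent polynomial in the initial data, polynomial in $a,b$. Thus $(\tau'_n)$ satisfies a Somos-6 recurrence with coefficients $\alpha$, $b^2-\alpha a$, $b_*-\alpha b$. It is the solution of the corresponding initial value problem: this is clear for generic Somos-4 data, where no term vanishes, and it persists by continuity as long as $\tau'_0,\dots,\tau'_5$ are non-zero. In our case the second coefficient is $\beta$, and the relation at $n=2$ shows that the third is $\gamma$. Hence $\tau_n=\tau'_n$ for all $n$, which completes the proof of (i).

\paragraph{The case $H=0$.} Now $t=0$ and $G$ has rank at most two. So $G$ is the Gram matrix of a triple in the non-degenerate plane of antidiagonal matrices. The recurrence preserves this plane, and we write
\[
V_n=\begin{pmatrix}0&a_n\\b_n&0\end{pmatrix},\qquad K=\begin{pmatrix}0&k\\k'&0\end{pmatrix},\qquad v_n=a_nb_n,\qquad d=-kk' .
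\]
After a conjugation, we can assume that $k=k'$ if $d\ne0$, and that $k'=0$ if $d=0$.

Admissible antidiagonal triples form an open subset of $\C^6$, with coordinates given by the entries of $V_2,V_3,K$. The families $k=k'$ and $k'=0$ are therefore irreducible. Both contain the regular triple $a_n=b_n=\sqrt2$, $K=0$. It is thus enough to treat regular triples, since the coefficients and initial data of the auxiliary sequences below depend continuously on the triple, with local choices of square roots.

For a regular triple,
\[
Y_n=\operatorname{diag}\bigl(a_{n+1}a_{n-1}b_n(b_n+k'),\;b_{n+1}b_{n-1}a_n(a_n+k)\bigr).
\]
By \eqref{Yrel}, the diagonal entries are $s_1$ and $s_2$, and they change places at each step.

Suppose that $k=k'$. Let $\theta^{(1)}_n$ be $a_n$ for odd $n$ and $b_n$ for even $n$, and define $\theta^{(2)}_n$ the other way round. With a suitable ordering of the roots,
\[
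\theta^{(j)}_{n+1}\theta^{(j)}_n\theta^{(j)}_{n-1}\bigl(\theta^{(j)}_n+k\bigr)=s_j .
\]
The substitution $\theta^{(j)}_n=(\tau^{(j)}_n)^2/(\tau^{(j)}_{n-1}\tau^{(j)}_{n+1})$ turns this into \eqref{factors}. Choose the initial values so that $\tau^{(1)}_n\tau^{(2)}_n=\tau_n$ for $n=0,1$. Then $v_n=\theta^{(1)}_n\theta^{(2)}_n$ gives (ii).

Suppose instead that $k'=0$. Then $a_{n+1}a_{n-1}b_n^2=\rho_{n+1}^2$, where $\rho_n$ has period two and $\rho_0^2,\rho_1^2$ are the roots of $N$. Choose square roots $\ell_1,\ell_2$ of $a_1,a_2$, and extend by $b_n\ell_{n+1}\ell_{n-1}=\rho_{n+1}$, so that $\ell_n^2=a_n$ for all $n$. The lower left entry of \eqref{M} reads $a_n=1/b_{n+1}+1/b_{n-1}$, which becomes $\ell_{n+2}+\ell_{n-2}=\rho_n\ell_n$. Moreover $\omega_n=\tau_n/\ell_n$ satisfies $\omega_{n+1}\omega_{n-1}/\omega_n^2=c/\rho_{n+1}$. Hence $\omega_n$ is $\kappa_1^n\kappa_2^{n^2}$ times a factor of period two, which can be absorbed into $\ell_n$. This proves (iii), and with it Theorem \ref{main}. \qed

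\medskip\noindent{\bf Proof of Corollary \ref{level}:}
Fix $t$, the model \eqref{quintic} and $\bw$. As $G$ is non-degenerate, a point of the level set $\mathcal I$ determines a triple with this value of $t$ uniquely up to conjugation, and the triple can be chosen locally holomorphically. So $\bw_0$ defines a holomorphic map $\chi$ from $\mathcal I$ to the complement $\Omega$ of the six translates. Solving \eqref{ratio} for $v_1,\dots,v_4$ gives a holomorphic map $\Psi:\Omega\to(\C^*)^4$, and $\Psi\circ\chi$ is the identity by \eqref{sig} and \eqref{kappa}. Thus $\chi$ is injective. Since $\dim\mathcal I\ge2$, its image contains an open set. As $\Omega$ is connected, analytic continuation shows that $\Psi(\Omega)\subset\mathcal I$ and that $\chi\circ\Psi$ is the identity. \qed

\paragraph{The original Somos-6 sequence.} When all coefficients and initial values are 1, we have $c=-1$, $d=0$, $R=1$ and
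\[
G=\begin{pmatrix}-2&5&-5\\5&-2&3\\-5&3&-2\end{pmatrix},\qquad H=20,\qquad I=16 .
\]
So $N=s^2-16s-1$, $D=20s$, and $e=0$ is a simple zero of $f$. With $s=1/\xi$ the curve becomes
\begin{align*}
y^2&=4\xi(1-16\xi-\xi^2)^2-(1-16\xi+19\xi^2)^2\\
&=4\xi^5-233\xi^4+1624\xi^3-422\xi^2+36\xi-1 .
\end{align*}
The quintic is square-free, as one sees modulo 3. The points defining $\bw$ have $\xi=-8\pm\sqrt{65}$, and $c/\epsilon=-1/20$. These values agree with \cite{FH}. There the example needs a separate argument, because $2\bw$ lies on the theta divisor; here it does not.

\paragraph{Two examples with $H=0$.} The sequence $1,1,1,1,4,9,49,529,\dots$, which is the square of the usual Somos-4 sequence, satisfies \eqref{S6} with $(\alpha,\beta,\gamma)=(5,-4,20)$. Here $G$ has rank one, $d=-5$ and $N=(s-25)^2$, so we are in case (ii).

For case (iii), take $(\alpha,\beta,\gamma)=(6,1,-6)$ and the sequence
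\[
4,\ 1,\ 6,\ 1,\ 14,\ 11,\ 36,\ 131,\ 94,\ \dots
\]
It has $H=0$, $N=(s-9)(s-144)$, and $\tau_{n+2}+\tau_{n-2}=\rho_n\tau_n$ with $\rho_0=3$, $\rho_1=12$. The ratio $\tau_{n+1}\tau_{n-1}/\tau_n^2$ tends to $\infty$ along even $n$ and to $0$ along odd $n$. For a sequence of non-zero terms given by \eqref{sig} on a non-singular curve, this ratio returns arbitrarily close to its initial value infinitely often, since the Jacobian is compact. So Theorem \ref{old} is false if the word ``generic'' is simply deleted, even for positive integer sequences.

\section{Conclusion}

The recurrence \eqref{M} explains the degenerate solutions in simple terms. The integral $H$ vanishes exactly when the three initial matrices are linearly dependent, and the dynamics then splits into two scalar recurrences. Non-commutative versions of Somos recurrences have been studied in \cite{BRRS}; the role of matrices is different here, since they serve to solve a scalar equation.

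Several questions are not settled above. We have assumed $\alpha\beta\gamma\ne0$ throughout. Our Lax matrices are algebraic rather than rational in the initial data, because $G$ has to be factorized. We have also not determined when the Jacobian of a non-singular $X$ is isogenous to a product of elliptic curves, which would give further solutions in elliptic functions.

A similar approach may work for Somos-7. If $V_{n+1}KV_{n-1}=V_n+K$ with traceless $V_n$ and invertible $K$, and $w_n=\det(1+KV_n)$, then taking determinants shows that $v_n/(w_{n-1}w_nw_{n+1})$ is constant and that $d\,v_{n-1}v_{n+1}+w_n=(1+d)(1-v_n)$. With $w_n$ proportional to $\tau_{n-1}\tau_{n+2}/(\tau_n\tau_{n+1})$, this is a Somos-7 recurrence. We have not carried out the corresponding classification.

\subsection*{Appendix. Proof of Lemma \ref{simple}}

Regard $N,D$ as binary quadratic forms and $Q$ as a binary cubic. Then $f=Q^2-4N^2D$ and
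\[
Q=aN+bD,\qquad D=dN+ab,
\]
where $a=ts$ and $b=t$ are \emph{linearly independent} linear forms. The form $N$ is coprime to $D$, $Q$ and $f$. A non-zero binary sextic with no simple zero is either a square or the cube of a product of two independent linear forms. We show that each possibility makes $a$ and $b$ dependent.

Suppose that $f=E^2$. The cubics $(Q\pm E)/2$ have product $N^2D$ and do not vanish together at a zero of $N$. Hence, in suitable homogeneous coordinates $x,y$,
\[
N=xy,\qquad Q=x^2D_1+y^2D_2,\qquad D=D_1D_2,
\]
with $D_1,D_2$ linear. Write $a=a_1x+a_2y$ and $b=b_1x+b_2y$. All four coefficients are non-zero, as $N$ and $D$ are coprime. Evaluating $Q=aN+bD$ and $D=dN+ab$ at $(1,0)$ and $(0,1)$ gives
\[
D_1=a_1b_1^2\,x+y/b_2,\qquad D_2=x/b_1+a_2b_2^2\,y .
\]
The coefficients of $x^2y$ and $xy^2$ in $Q=aN+bD$ now yield
\[
a_1(1+b_1b_2+a_2b_1^3b_2^2)=0,\qquad a_2(1+b_1b_2+a_1b_1^2b_2^3)=0 .
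\]
Therefore $a_2b_1=a_1b_2$, a contradiction.

Suppose that $f=x^3y^3$, and put $(x,y)=(w^2,1)$. Then $(Q+w^3)(Q-w^3)=4N^2D$. The two factors are exchanged by $w\mapsto-w$, and exactly one of them vanishes at each zero of $N$. These zeros are finite and non-zero. It follows that
\[
Q+w^3=\phi(w)^2\chi(w),\qquad N\propto\phi(w)\phi(-w),\qquad D\propto\chi(w)\chi(-w),
\]
where $\phi$ is a quadratic coprime to $\phi(-w)$, and $\chi=\chi_2w^2+\chi_1w+\chi_0$. After rescaling $x,y$ while keeping $xy$ fixed, we may take $\phi=w^2+rw+1$ with $r\ne0$. The coefficients of $w$ and $w^5$ in $\phi^2\chi$ vanish, so
\[
\chi_1+2r\chi_0=0=\chi_1+2r\chi_2 .
\]
Thus $\chi_0=\chi_2$, and $N,D,Q$ are all symmetric in $x$ and $y$. Since $N$ and $D$ are coprime, the linear forms in $Q=aN+bD$ are unique, so they are symmetric as well. Both are then multiples of $x+y$, which is again a contradiction. \qed

\end{document}
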